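\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,hyperref}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F_2}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DontPrintSemicolon

\title{Ansatz-free Hamiltonian Learning In Situ\\ beyond the Operator Norm}
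\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou and Gong showed that every Hamiltonian with $\|H\|\le\Lambda$ can be learned to entrywise error $\epsilon$ in total evolution time $\wt O(\Lambda/\epsilon^2)$, with no control, no ancillas, and only Pauli product states and measurements. We improve this bound in the same model and under the same promise. Our algorithm replaces $\Lambda$ by a \emph{smoothed norm}, the smallest level at which the spectrum can be clipped while moving the eigenvalues by $O(\epsilon)$ on average. It finds this level from the data. It is never asymptotically slower than the earlier algorithm, and it reduces the cost from $n/\epsilon^2$ to $\wt O(\sqrt n/\epsilon^2)$ for all Hamiltonians of bounded strength per qubit. The cost falls from $M/\epsilon^2$ to $\wt O(\sqrt M/\epsilon^2)$ for few-body spin and fermion Hamiltonians with $M$ terms, and for any $M$ Pauli strings with random signs. We prove a lower bound in terms of the smoothed norm for \emph{every} distribution of absolute energies, valid against adaptive protocols with ancillas. This determines the control-free cost under every Schatten $q$-norm promise, $q\ge2$, up to one logarithm. Under a Frobenius-norm promise the optimal scaling is $\epsilon^{-3}$. Finally, we show that a minimum probe time $t_*$ multiplies the worst-case cost by $e^{\Theta(\Lambda t_*)}$, which answers the time-resolution question of Zhou and Gong for general Hamiltonians.
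\end{abstract}

\section{Introduction}

To calibrate a quantum device, or to check that a simulator runs the intended model, one has to estimate its Hamiltonian $H=\sum_u\lambda_uP_u$. We study the task of estimating every Pauli coefficient to error $\epsilon$ from the evolution $e^{-iHt}$. The cost is the total evolution time.

If gates may interrupt the evolution, the cost can scale as $1/\epsilon$. This was shown for known local structure~\cite{HTFS} and later for sparse \emph{ansatz-free} Hamiltonians, whose terms may be arbitrary Pauli strings~\cite{Zhao,Hu,ST}. Without control, $1/\epsilon^2$ is unavoidable in general~\cite{DOS}, and the first ansatz-free protocols had a worse dependence on $\epsilon$~\cite{Caro,ADE}. Zhou and Gong~\cite{ZG} closed this gap. Given $\|H\|\le\Lambda$, their product-state protocol fails with probability at most $\delta$ and uses time
\begin{align}\label{eq:ZG}
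O\Bigl(\frac{\Lambda}{\epsilon^2}\log\frac\Lambda\epsilon\,\log\frac1\delta\,\log\log\frac1\delta\Bigr).
\end{align}
Subsequent work treats Lindbladians~\cite{CY,ZG2} and more restricted bases~\cite{OOC}. To our knowledge, $\wt O(\Lambda/\epsilon^2)$ remains the best control-free bound for Hamiltonians of unknown structure.

As a function of $\Lambda$ this is optimal, because a single qubit already requires $\Omega(\Lambda/\epsilon^2)$. For a single qubit, however, both eigenvalues have modulus $\|H\|$. Many-body spectra look very different. For $n$ spins in a unit field the norm is $n$, while almost all eigenvalues have size $\wt O(\sqrt n)$. This leads to our question:
\begin{quote}\centering
\emph{Which feature of the spectrum sets the cost of learning without control?}
\end{quote}
Let $\tau$ be the normalized trace and $x_+=\max\{x,0\}$. The answer is the \emph{smoothed norm}
\begin{align}\label{eq:gamma}
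\Gamma_\eta(H)\coloneqq\min\bigl\{B\ge0:\ \tau\bigl((|H|-B)_+\bigr)\le\eta\bigr\}\le\|H\|,
\end{align}
taken at $\eta$ of order $\epsilon$.

\begin{theorem}[Informal, see Theorem~\ref{thm:main}]\label{thm:inf1}
Given only a bound $\|H\|\le\Lambda$, a computationally efficient protocol with Pauli product states and measurements, no control and no ancillas learns $H$ in total evolution time
\begin{align}
O\Bigl(\frac{B_*}{\epsilon^2}\log\frac{B_*}{\epsilon\delta}\Bigr),\qquad
B_*\coloneqq\Gamma_{\epsilon/32}(H)+\epsilon\log\frac{e\Lambda}{\epsilon}\le2\Lambda .
\end{align}
\end{theorem}

The protocol is not told $B_*$, and the promised bound $\Lambda$ enters its evolution time only through a logarithm. Even when $B_*\approx\Lambda$, the product of logarithms in Eq.~\eqref{eq:ZG} becomes a sum. Table~\ref{tab} lists some consequences. If $H$ is promised to be local with bounded local strength, dedicated algorithms can depend only logarithmically on $n$~\cite{HKT,LTW}, and we do not improve on those. Our bounds allow terms of any weight, such as the Jordan--Wigner strings of a fermionic system.

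\begin{table}[htbp]
\centering
\begin{tabular}{lcc}
\toprule
Hamiltonian & Zhou and Gong~\cite{ZG} & This work\\
\midrule
Arbitrary, $\|H\|\le\Lambda$ & $\Lambda/\epsilon^2$ & $B_*/\epsilon^2$\\
Strength at most $1$ on each qubit, any weights & $n/\epsilon^2$ & $\sqrt n/\epsilon^2$\\
$M$ few-body spin or fermion terms, $|\lambda_u|\le1$ & $M/\epsilon^2$ & $\sqrt M/\epsilon^2$\\
Any $M$ strings, $|\lambda_u|\le1$, random signs & $M/\epsilon^2$ & $\sqrt M/\epsilon^2$\\
Only $\sum_u\lambda_u^2\le1$ & $2^{n/2}/\epsilon^2$ & $1/\epsilon^3$ (tight)\\
\bottomrule
\end{tabular}
\caption{Total evolution time up to logarithmic factors. The middle column is Eq.~\eqref{eq:ZG} at the largest operator norm in each class.}
\label{tab}
\end{table}

The proof has two parts. We keep the displacement and parity experiments of Ref.~\cite{ZG}, but tune their probe times to a bandwidth $B$ that may lie far below $\|H\|$. The levels above $B$ then cause a bias controlled by the tail in Eq.~\eqref{eq:gamma}, uniformly over all Pauli strings. The second part is a test that certifies a proposed bandwidth at no more than the cost of learning with it. The test rests on an exact formula for a spectral tail in terms of return probabilities, in which all frequencies below $B$ cancel.

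The smoothed norm is also necessary, and this holds for each spectrum separately.

\begin{theorem}[Informal, see Theorem~\ref{thm:lower}]
Fix any distribution of absolute energies with $\Gamma_{2\epsilon}\ge8\epsilon$. Learning the Hamiltonians with this distribution without control takes time $\Omega(\Gamma_{2\epsilon}\,\epsilon^{-2}\log(1/\delta))$, even with ancillas, entangled measurements and adaptivity.
\end{theorem}

Zhou and Gong asked whether control-free learning can work at constant time resolution, or whether short probes are necessary. They proved an obstruction for times restricted to a coarse grid, which leaves open protocols that use arbitrary long times. A resolution barrier is known for Lindbladians~\cite{IRG}. Long-time Hamiltonian learning has been studied with control~\cite{SLO,ShT} and for random local models~\cite{CCH}. We settle the question for the general class $\|H\|\le\Lambda$.

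\begin{theorem}[Informal, see Theorems~\ref{thm:long} and~\ref{thm:longlower}]
If every probe must last at least $t_*\ge6/\Lambda$, the optimal control-free cost is $e^{\Theta(\Lambda t_*)}\,\wt\Theta(\Lambda/\epsilon^2)$.
\end{theorem}

\section{Preliminaries}

Logarithms are natural, and $c,C,C_0,C_1$ denote positive absolute constants. The values of $c$ and $C$ may change between occurrences. We always take $0<\delta\le1/3$.

\subsection{Pauli observables and norms}

Pauli strings $P_u$ on $n$ qubits are labelled by $u=(x\mid z)\in\F^n\times\F^n$, and $u_i\in\{I,X,Y,Z\}$ is the letter on qubit $i$. We write $\|H\|=\|H\|_\infty$ for the operator norm and $\|H\|_q=\tau(|H|^q)^{1/q}$ for the normalized Schatten norms. Hamiltonians to be learned are traceless, so $H=\sum_{u\ne0}\lambda_uP_u$ with $\lambda_u=\tau(HP_u)$ and $\|H\|_2^2=\sum_u\lambda_u^2$. We abbreviate $\tau((|H|-B)_+)$ to $\tau(|H|-B)_+$.

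Let $U_t=e^{-iHt}$ and $\wh U_t(u)=\tau(P_uU_t)$. Unitarity gives $\sum_u|\wh U_t(u)|^2=1$.

\begin{problem}[Hamiltonian learning]\label{prob}
Output a list of estimates $\wh\lambda_u$, with unlisted labels set to zero, such that $\max_{u\neq0}|\wh\lambda_u-\lambda_u|\le\epsilon$ with probability at least $1-\delta$.
\end{problem}

Solving this at accuracy $\epsilon/6$ and discarding estimates of modulus at most $\epsilon/2$ gives the support guarantee stated in Ref.~\cite{ZG}.

\subsection{The access models}

\begin{definition}
A \emph{control-free protocol} runs finitely many experiments, or shots. Each shot prepares a state of the system and an ancilla, applies $U_t\otimes I$ once for some $t\ge0$, and makes a measurement with finitely many outcomes. Choices may be random and adaptive, but only classical data pass between shots. The protocol has \emph{budget} $T$ if its times sum to at most $T$ on every run. A \emph{product protocol} has no ancilla, and prepares and measures only in products of single-qubit Pauli bases.
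\end{definition}

All our algorithms are product protocols. All our lower bounds hold for general control-free protocols. They also cover protocols that are correct and within time $T$ with probability $1-\delta$, since these can be stopped before exceeding $T$.

\section{Sampling subroutines}

We first learn $H$ at a given bandwidth $B$, and then show how to test whether $B$ is large enough. The proofs are in Appendices~\ref{app:fixed} and~\ref{app:tail}.

\subsection{Random time sampling}

A \emph{rule} with constant $K\ge1$ is a real sequence with $|\beta_m|\le Km^{-3}$ for $m\ge1$. For a bandwidth $B\ge\epsilon$, put
\begin{align}
t_B=\frac{\pi}{8B},\qquad W=\frac{2K}{t_B},\qquad r(\omega)=\frac1{t_B}\sum_{m\ge1}\beta_m\sin(m\omega t_B).
\end{align}
We call the pair $(\beta,B)$ \emph{valid} for $H$ if
\begin{align}\label{eq:valid}
\tau(|H|-B)_+\le\frac\epsilon8
\qquad\text{and}\qquad
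|r(\omega)-\omega|\le2(|\omega|-2B)_+\quad\text{for }|\omega|\le2\|H\|.
\end{align}
Our default is a smoothed version of the differentiation formula of Boas~\cite{Boas}:
\begin{align}\label{eq:standard}
\beta^0_m=\frac{16\sin(m\pi/2)\sin(m\pi/4)}{\pi^2m^3},\qquad K=2.
\end{align}

Let $m_*=\lceil\sqrt{2W/\epsilon}\,\rceil$. A \emph{probe} $(t,s)$ equals $(mt_B,\sign\beta_m)$ with probability $|\beta_m|/(2K)$ for each $m\le m_*$. With the remaining probability it equals $(0,0)$, and no experiment is needed.

\begin{proposition}[Response of a probe]\label{prop:probe}
The rule $\beta^0$ satisfies the inequality for $r$ in Eq.~\eqref{eq:valid} for all real $\omega$. Every rule has $\E t\le t_B$. If $(\beta,B)$ is valid, then $\wt r(\omega)\coloneqq W\,\E[s\sin\omega t]$ satisfies
\begin{align}\label{eq:response}
|\wt r(\omega)-\omega|\le\epsilon/8+2(|\omega|-2B)_+\qquad\text{for }|\omega|\le2\|H\|.
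\end{align}
\end{proposition}

\subsection{Displacement sampling}

A \emph{displacement shot} in a product Pauli basis prepares a uniformly random basis vector, evolves it, and measures in that basis. It records the pattern $D\in\F^n$ of flipped qubits. Zhou and Gong locate large terms by combining patterns from the $Z$ and $X$ bases. We analyze this sieve through first derivatives and positivity, as Chen and Yu do for Lindbladians~\cite{CY}.

\begin{proposition}[Large terms are visible]\label{prop:sieve}
Let $(\beta,B)$ be valid and $p=\epsilon^2/(4W^2)$. At most $1/p$ labels have $|\lambda_u|>\epsilon$. For each such $u=(x\mid z)$, a displacement shot at a random probe time returns $x$ in the $Z$ basis with probability at least $p$, and returns $z$ in the $X$ basis with probability at least $p$.
\end{proposition}

\subsection{Parity sampling}

The \emph{parity shot} is taken from Ref.~\cite{ZG}. Draw a uniformly random string $c\in\{X,Y,Z\}^n$, and let $a_i,b_i$ be the other two letters on qubit $i$, ordered so that $a_ib_i=\mathrm i c_i$. Toss a fair coin. On heads, prepare a uniformly random vector of the $a$ basis, evolve, and measure in the $b$ basis. On tails, exchange the two bases.

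Each $u\ne0$ determines unique strings $Q\in\bigotimes_i\{I,a_i\}$ and $P\in\bigotimes_i\{I,b_i\}$ with $QP=\mathrm i^\kappa P_u$, where $\kappa=|\{i:u_i=c_i\}|$. The shot reveals one eigenvalue of each, from the input and from the outcome. Let $Z_u$ be their product, negated on tails. If $u$ has weight $w$, then $\kappa$ is odd with probability $q_u=(1-3^{-w})/2\ge1/3$. Define
\begin{align}
X_u=\begin{cases}(-1)^{(\kappa-1)/2}Z_u/(2q_u),&\kappa\text{ odd},\\0,&\kappa\text{ even}.\end{cases}
\end{align}
Thus $|X_u|\le3/2$, and one shot gives $X_u$ for every $u$.

\begin{proposition}[Bias of the parity estimator]\label{prop:parity}
If $(\beta,B)$ is valid and the shot uses a random probe $(t,s)$, then $|\E[WsX_u]-\lambda_u|\le5\epsilon/16$ for every $u\ne0$.
\end{proposition}

\begin{algorithm}[htbp]
\caption{Learning at a fixed bandwidth}\label{alg:fixed}
\KwIn{rule $\beta$ with constant $K$, bandwidth $B\ge\epsilon$, accuracy $\epsilon$, failure probability $\delta$}
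Set $N=\lceil C_1(W/\epsilon)^2\log(W/(\epsilon\delta))\rceil$ and draw $3N$ independent probes\;
\lIf{their times sum to more than $6Nt_B$}{return the empty list}
Use $N$ probes for displacement shots in the $Z$ basis and $N$ in the $X$ basis. Let $\Pi_x$ and $\Pi_z$ be the two sets of observed patterns, each with $0$ added\;
Use the last $N$ probes for parity shots\;
\Return{the sample mean $\wh\lambda_u$ of $WsX_u$ for each nonzero $u\in\Pi_x\times\Pi_z$}\;
\end{algorithm}

\begin{lemma}[Learning at a fixed bandwidth]\label{lem:fixed}
Algorithm~\ref{alg:fixed} has budget $O(K^2B\epsilon^{-2}\log(KB/(\epsilon\delta)))$, and its postprocessing takes $O(nN^3)$ operations. If $(\beta,B)$ is valid for $H$, it solves Problem~\ref{prob}.
\end{lemma}

With the rule $\beta^0$, any known $B\ge\max\{\epsilon,\Gamma_{\epsilon/8}(H)\}$ therefore suffices. The protocol is then nonadaptive and needs no bound on $\|H\|$.

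\subsection{Tail sampling}

Let $E,E'$ be independent uniformly random eigenvalues of $H$, counted with multiplicity, and let $\omega=E-E'$. Define
\begin{align}
R(B)=\E(|\omega|-B)_+,\qquad g(t)=1-|\tau(U_t)|^2=\E[1-\cos\omega t].
\end{align}
A \emph{return shot} is a displacement shot in a uniformly random product Pauli basis. Its output is $Y=1-(-1/2)^{|D|}\in[0,3/2]$, where $|D|$ is the Hamming weight. This statistic is due to Flammia and O'Donnell~\cite{FO}. Put $t_0=\pi/(8\Lambda)$.

\begin{proposition}[Tail identity]\label{prop:tail}
Let $\|H\|\le\Lambda$ and $0<B\le\Lambda$. A return shot at time $t$ has $\E Y=g(t)$. Moreover,
\begin{gather}
\tau(|H|-B)_+\le R(B)\le2\,\tau(|H|-B/2)_+,\label{eq:sandwich}\\
R(B)=\sum_{m\ge1}\alpha_m\,g(mt_0),\qquad\alpha_m\coloneqq\frac{2\bigl(\cos(mBt_0)-(-1)^m\bigr)}{\pi t_0m^2}.\label{eq:tail}
\end{gather}
\end{proposition}

The weights $\alpha_m$ can be as large as $\Lambda$, so a worst-case variance bound would bring the operator norm back. Large weights occur only at short times, however, and there $Y$ is usually zero. Algorithm~\ref{alg:tail} exploits this by sampling each dyadic range of times separately.

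\begin{algorithm}[htbp]
\caption{Tail test}\label{alg:tail}
\KwIn{$\Lambda$, $\epsilon$, bandwidth $B$, confidence parameter $\ell\ge1$}
Set $\eta=\epsilon/8$ and $t_k=2^kt_0$. Let $k_*$ be the least integer with $t_{k_*}\ge48/\eta$\;
\For{$k=0,\dots,k_*-1$}{
Set $\gamma_k=\min\{Bt_k,1/(Bt_k)\}^{1/2}$, $\ S_k=C_0\ell\,(1/\eta+B\gamma_k/\eta^2)$ and $N_k=\lceil S_k/t_k\rceil$\;
Repeat $N_k$ times: draw $m$ uniformly from $I_k=\{2^k,\dots,2^{k+1}-1\}$, run a return shot at time $mt_0$, and record $\xi=2^k\alpha_mY/N_k$\;
}
Accept if and only if the sum $\wh R$ of all records is at most $3\eta/4$\;
\end{algorithm}

\begin{lemma}[Certifying a bandwidth]\label{lem:test}
Let $\|H\|\le\Lambda$, $\epsilon\le\Lambda$ and $\epsilon\log(e\Lambda/\epsilon)\le B\le\Lambda$. With $C_0=10^5$, Algorithm~\ref{alg:tail} has budget $O(\ell B/\epsilon^2)$. Except with probability $2e^{-\ell}$, it accepts if $R(B)\le\epsilon/16$ and rejects if $R(B)>\epsilon/8$.
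\end{lemma}

\section{The Algorithm and Performance Analysis}

The proofs for this section are in Appendix~\ref{app:upper}.

\subsection{Main algorithm}

The protocol doubles the bandwidth until the test accepts, and then learns at that bandwidth.

\begin{algorithm}[htbp]
\caption{Control-free learning with a certified bandwidth}\label{alg:main}
\KwIn{$\Lambda$, $\epsilon$, $\delta$}
Let $B$ be the smallest number $\Lambda2^{-i}$, $i\in\{0,1,\dots\}$, that is at least $\epsilon\log(e\Lambda/\epsilon)$. Set $j=1$\;
\While{$B<\Lambda$ and Algorithm~\ref{alg:tail} rejects $B$ with $\ell=\log(8j^2/\delta)$}{$B\leftarrow2B$ and $j\leftarrow j+1$\;}
Run Algorithm~\ref{alg:fixed} with rule $\beta^0$, bandwidth $B$ and failure probability $\delta/2$\;
\end{algorithm}

\begin{theorem}[Performance of Algorithm~\ref{alg:main}]\label{thm:main}
Let $\|H\|\le\Lambda$, $0<\epsilon\le\Lambda$ and $B_*=\Gamma_{\epsilon/32}(H)+\epsilon\log(e\Lambda/\epsilon)$. With probability at least $1-\delta$, Algorithm~\ref{alg:main} returns estimates with $\max_u|\wh\lambda_u-\lambda_u|\le\epsilon$ and uses total evolution time
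\begin{align}
T_{\rm tot}\le C\,\frac{B_*}{\epsilon^2}\log\frac{B_*}{\epsilon\delta}.
\end{align}
On every run, $T_{\rm tot}=O(\Lambda\epsilon^{-2}\log(\Lambda/(\epsilon\delta)))$, all evolution times are multiples of $\pi/(8\Lambda)$, and the classical running time is polynomial in $n$, $\Lambda/\epsilon$ and $\log(1/\delta)$.
\end{theorem}

\subsection{The smoothed norm of many-body Hamiltonians}

Known concentration inequalities show that $\Gamma_\eta$ is often close to the Frobenius norm. Part (b) below uses hypercontractivity~\cite{MO,CL}. Parts (c) and (d) use the Golden--Thompson argument of Ref.~\cite{AW}; concentration as in (c) appears in Ref.~\cite{DMTL}.

\begin{proposition}\label{prop:examples}
The following bounds hold for $\eta>0$, where in (b)--(d) we assume $\eta\le v$.
\begin{enumerate}
\item[(a)] For $q\ge2$, $\ \Gamma_\eta(H)\le\|H\|_q(\|H\|_q/\eta)^{1/(q-1)}$.
\item[(b)] Let $H$ be a polynomial of degree at most $k$ in single-qubit Pauli operators, or in $2n$ Majorana operators. With $v=\|H\|_2$, $\ \Gamma_\eta(H)\le ev\,(2\log(ev/\eta))^{k/2}$.
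\item[(c)] Suppose that, for each qubit, the sum of the terms acting on it has operator norm at most $J$. With $v=J\sqrt n$, $\ \Gamma_\eta(H)\le v\sqrt{2\log(ev/\eta)}$.
\item[(d)] Fix the strings and the moduli $|\lambda_u|$, and choose the signs independently and uniformly. With $v=\|H\|_2$ and probability at least $1-\gamma$, $\ \Gamma_\eta(H)\le v\sqrt{2\log(ev/(\eta\gamma))}$.
\end{enumerate}
\end{proposition}

This gives the upper bounds in Table~\ref{tab}. Algorithm~\ref{alg:main} need not know which case applies. The gain in (c) is specific to closed systems: $3$-local Lindbladians of local strength $J$ require time $\Omega(nJ/\epsilon^2)$~\cite{CY}.

\subsection{Implementation with a minimum probe time}

To avoid short probes, we change the response $r$ outside the band so that the first coefficients of the rule vanish.

\begin{theorem}[Learning from long probes]\label{thm:long}
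Let $\|H\|\le\Lambda$, $0<\epsilon\le\Lambda$ and $t_*>0$. A nonadaptive product protocol whose shots all last at least $t_*$ solves Problem~\ref{prob} with budget
\begin{align}
e^{C(1+\Lambda t_*)}\,\frac{\Lambda}{\epsilon^2}\log\frac{\Lambda}{\epsilon\delta}.
\end{align}
\end{theorem}

\section{Lower Bounds}

The proofs for this section are in Appendix~\ref{app:lower}. All bounds use one family. Let $A$ be a Hermitian matrix of dimension $d=2^{n-1}$. For unitaries $V=(V_0,V_1)$, set
\begin{align}\label{eq:hard}
H_V=|0\rangle\langle0|\otimes V_0AV_0^\dagger-|1\rangle\langle1|\otimes V_1AV_1^\dagger,\qquad\phi(t)=\tau(e^{-iAt}),
\end{align}
where $\tau$ is normalized in the dimension of its argument. The Hamiltonians $\pm H_V$ are traceless, and their coefficient of $Z_1$ is $\pm\tau(A)$. If $V$ is Haar random and $d$ is large, a shot can see the sign only through $\Im\phi(t)$.

Hiding structure in a Haar-random basis is a standard tool against learners without quantum memory~\cite{ACQ,CCHL}. We need a version that counts evolution time and places no bound on the number of shots.

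\begin{lemma}[Two-sector bound]\label{lem:sector}
Let $\|A\|\le\Lambda$ and $\tau(A)\ge2\epsilon$. Suppose a control-free protocol with budget $T$ solves Problem~\ref{prob} for all $\pm H_V$, and that $(\Im\phi(t))^2\le\min\{1/4,\gamma t\}$ at every time $t$ it may use. If $d\ge Cn(1+\Lambda T)^3/\delta^2$, then $T\ge c\gamma^{-1}\log(1/\delta)$.
\end{lemma}

For a given spectrum, we bias the signs of the eigenvalues above the smoothed norm. These levels shift the coefficient by $\epsilon$, but they oscillate too fast for a phase to build up. A related use of rare levels of large energy appears in the lower bounds of Chen, Li and Slote~\cite{CLS}.

\begin{theorem}[Lower bound for every spectrum]\label{thm:lower}
Let $H_0$ be a Hermitian operator on $n_0$ qubits with $\Gamma_{2\epsilon}(H_0)\ge8\epsilon$, and let $n\ge n_0+C\log(\|H_0\|/(\epsilon\delta))$. Consider the traceless $n$-qubit Hamiltonians $H$ for which $|H|$ and $|H_0|$ have the same distribution of eigenvalues. Any control-free protocol that solves Problem~\ref{prob} on this class has budget
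\begin{align}
T\ge c\,\frac{\Gamma_{2\epsilon}(H_0)}{\epsilon^2}\log\frac1\delta .
\end{align}
\end{theorem}

Every member of the class has the same smoothed norms as $H_0$. So Lemma~\ref{lem:fixed} matches this bound, up to the constant in the smoothing parameter and one logarithm. For norm balls the smoothing constant costs only a constant factor.

\begin{corollary}[Schatten-norm promises]\label{cor:schatten}
Let $2\le q\le\infty$, $0<\epsilon\le\Lambda_q/16$, $n\ge C\log(\Lambda_q/(\epsilon\delta))$ and $B_q=\Lambda_q(\Lambda_q/\epsilon)^{1/(q-1)}$. The optimal control-free budget $T$ under the promise $\|H\|_q\le\Lambda_q$ satisfies
\begin{align}
c\,\frac{B_q}{\epsilon^2}\log\frac1\delta\ \le\ T\ \le\ C\,\frac{B_q}{\epsilon^2}\log\frac{\Lambda_q}{\epsilon\delta},
\end{align}
and a product protocol attains the upper bound.
\end{corollary}

The two sides agree up to a constant when $\delta\le\epsilon/\Lambda_q$. For $q=2$ the cost is $\wt\Theta(\Lambda_2^2/\epsilon^3)$. Thus a bound on $\sum_u\lambda_u^2$ alone does not allow control-free learning at the standard quantum limit.

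Finally, a smooth density of states makes $\Im\phi(t)$ exponentially small at all late times.

\begin{theorem}[Short probes are necessary]\label{thm:longlower}
Let $0<\epsilon\le\Lambda/16$, $\Lambda t_*\ge6$ and $n\ge C(\Lambda t_*+\log(\Lambda/(\epsilon\delta)))$. Suppose a control-free protocol uses no time in $(0,t_*)$ and solves Problem~\ref{prob} for all $\|H\|\le\Lambda$. Then its budget satisfies
\begin{align}
T\ge c\,e^{\Lambda t_*/3}\,\frac{\Lambda}{\epsilon^2}\log\frac1\delta .
\end{align}
\end{theorem}

In particular, at constant $t_*$, $\epsilon$ and $\delta$ with $\Lambda=\Theta(n)$ small enough for the condition on $n$, the cost is $2^{\Omega(n)}$.

\section{Discussion}\label{sec:discussion}

The cost of ansatz-free learning without control is set by the bulk of the spectrum together with its $\epsilon$-tail, and product experiments suffice to locate that scale. Three questions remain open.

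First, the hard instances of Theorems~\ref{thm:lower} and~\ref{thm:longlower} are dense in the Pauli basis. They do not rule out a cost of $\wt O(\sqrt M/\epsilon^2)$ for \emph{all} $M$-sparse Hamiltonians with bounded coefficients. Nor do they rule out efficient long-time learning at polynomial sparsity. Second, at constant $\delta$ our bounds differ by a logarithm. Zhou and Gong give a lower bound containing this logarithm for the operator-norm ball on $\Omega(\Lambda^2/\epsilon^2)$ qubits, and we do not know for which other spectra it is needed. Third, we have assumed ideal state preparation and measurement, and have not analyzed the tail test under noise.

\appendix

\section{Learning at a Fixed Bandwidth}\label{app:fixed}

\subsection{Proof of Proposition~\ref{prop:probe}}

The triangle wave
\[
\Delta(\theta)=\arcsin(\sin\theta)=\frac4\pi\sum_{m\ge1}\frac{\sin(m\pi/2)}{m^2}\sin m\theta
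\]
is $1$-Lipschitz and equals $\theta$ on $[-\pi/2,\pi/2]$. Let $w_0(\theta)$ be its average over $[\theta-\pi/4,\theta+\pi/4]$. Averaging multiplies the $m$th coefficient by $4\sin(m\pi/4)/(m\pi)$, so $w_0(\theta)=\sum_m\beta_m^0\sin m\theta$. The function $w_0$ is $1$-Lipschitz and equals $\theta$ on $[-\pi/4,\pi/4]$. Hence $|w_0(\theta)-\theta|\le2(|\theta|-\pi/4)_+$. Substituting $\theta=\omega t_B$ proves the first claim.

For any rule, the probabilities $|\beta_m|/(2K)$ sum to at most $\frac12\sum_mm^{-3}<1$, and $\E t\le\frac{t_B}2\sum_mm^{-2}<t_B$. The function $\wt r$ is the series for $r$ truncated at $m_*$. Therefore
\[
|\wt r-r|\le\frac K{t_B}\sum_{m>m_*}m^{-3}\le\frac{W}{4m_*^2}\le\frac\epsilon8,
\]
and Eq.~\eqref{eq:response} follows from Eq.~\eqref{eq:valid}.\qed

\subsection{Proof of Proposition~\ref{prop:sieve}}

In the $Z$ basis, $\langle y+x|U_t|y\rangle=\sum_z\wh U_t(x\mid z)\,\zeta_{x,z}(-1)^{z\cdot y}$, with phases $\zeta_{x,z}$ that do not depend on $y$. Averaging the squared modulus over $y$ gives $\Pr[D=x]=\sum_z|\wh U_t(x\mid z)|^2$. Single-qubit Clifford rotations extend this to every product basis $c$:
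\begin{align}\label{eq:displacement}
D\text{ has the law of }\bigl(\one[u_i\notin\{I,c_i\}]\bigr)_{i\le n},\text{ where $u$ is drawn with probability }|\wh U_t(u)|^2.
\end{align}
This pattern is $x$ in the $Z$ basis and $z$ in the $X$ basis.

Since $\Im\wh U_t(u)=-\tau(P_u\sin Ht)$, we have $-W\E[s\Im\wh U_t(u)]=\tau(P_u\wt r(H))$. By Eqs.~\eqref{eq:valid} and~\eqref{eq:response},
\[
|\tau(P_u\wt r(H))-\lambda_u|\le\tau\bigl(|\wt r(H)-H|\bigr)\le\frac\epsilon8+2\,\tau(|H|-2B)_+\le\frac{3\epsilon}8 .
\]
If $|\lambda_u|>\epsilon$, it follows that $\E|\wh U_t(u)|^2\ge(\E|\wh U_t(u)|)^2\ge\epsilon^2/(4W^2)=p$. These expectations sum to one over $u$, so at most $1/p$ labels qualify. Eq.~\eqref{eq:displacement} gives the remaining claim.\qed

\subsection{Proof of Proposition~\ref{prop:parity}}

Fix a basis string $c$ with $\kappa$ odd, and let $F(t)=\tau(U_t^\dagger PU_tQ)$. On heads, the input states weighted by their $Q$-eigenvalues average to $2^{-n}Q$, so $Z_u$ has mean $F(t)$. On tails it has mean $-\tau(U_t^\dagger QU_tP)=-F(-t)$.

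In an eigenbasis of $H$, write $\omega_{jk}=E_j-E_k$ and $\nu_{jk}=2^{-n}P_{jk}Q_{kj}$. Then $F(t)=\sum_{jk}\nu_{jk}e^{\mathrm i\omega_{jk}t}$, and so
\[
\E[WsZ_u\mid c]=\mathrm i\sum_{jk}\nu_{jk}\,\wt r(\omega_{jk}).
\]
Because $\kappa$ is odd, $P$ and $Q$ anticommute, and
\[
\mathrm i\sum_{jk}\nu_{jk}\,\omega_{jk}=F'(0)=\mathrm i\,\tau(H[P,Q])=-2\mathrm i^{\kappa+1}\lambda_u=2(-1)^{(\kappa-1)/2}\lambda_u .
\]
The rows and columns of the unitaries $P$ and $Q$ are unit vectors. By Cauchy--Schwarz, every row and every column of $(|\nu_{jk}|)$ thus sums to at most $2^{-n}$. Also $(|\omega_{jk}|-2B)_+\le(|E_j|-B)_++(|E_k|-B)_+$. Hence
\[
\sum_{jk}|\nu_{jk}|\,|\wt r(\omega_{jk})-\omega_{jk}|\le\frac\epsilon8+4\,\tau(|H|-B)_+\le\frac{5\epsilon}8 .
\]
So $(-1)^{(\kappa-1)/2}WsZ_u/2$ has conditional mean within $5\epsilon/16$ of $\lambda_u$. The mean of $WsX_u$ is the average of these conditional means over the strings $c$ with $\kappa$ odd.\qed

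\subsection{Proof of Lemma~\ref{lem:fixed}}

The budget is $6Nt_B$. Since $W=16KB/\pi\ge\epsilon$, this has the stated order. There are at most $(N+1)^2$ candidates, and each takes $O(nN)$ operations.

Consider the run with the abort step removed. There are three bad events.
\begin{enumerate}
\item The times sum to more than $6Nt_B$. Each lies in $[0,m_*t_B]$ and has mean at most $t_B$. Hoeffding's inequality bounds the probability by $e^{-6N/m_*^2}$, where $m_*^2\le8W/\epsilon$.
\item Some label with $|\lambda_u|>\epsilon$ is not a candidate. By Proposition~\ref{prop:sieve}, the probability is at most $(2/p)e^{-Np}$.
\item For some candidate, the sample mean deviates from its expectation by more than $\epsilon/2$. The parity shots are independent of the candidate set, and $|WsX_u|\le3W/2$. The probability is thus at most $2(N+1)^2e^{-N\epsilon^2/(18W^2)}$.
\end{enumerate}
For large $C_1$, each bound is at most $\delta/3$. Outside these events the algorithm does not abort. Every candidate then has error at most $\epsilon/2+5\epsilon/16<\epsilon$, and every other label has $|\lambda_u|\le\epsilon$.\qed

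\section{Certifying the Bandwidth}\label{app:tail}

\subsection{Proof of Proposition~\ref{prop:tail}}

Use Eq.~\eqref{eq:displacement} and condition on $u$. For a uniformly random basis, the sites with $u_i\ne I$ flip independently with probability $2/3$. Each contributes a factor $\frac13-\frac23\cdot\frac12=0$ to $\E(-1/2)^{|D|}$. Only $u=0$ survives, so $\E Y=1-|\wh U_t(0)|^2=g(t)$.

The function $y\mapsto(|E-y|-B)_+$ is convex and $\E E'=\tau(H)=0$. Jensen's inequality gives the left side of Eq.~\eqref{eq:sandwich}. The right side follows from $|\omega|\le|E|+|E'|$.

For $0\le b\le\pi$, the $m$th cosine coefficient of $(|\theta|-b)_+$ on $[-\pi,\pi]$ is
\[
\frac2\pi\int_b^\pi(\theta-b)\cos m\theta\,d\theta=\frac{2((-1)^m-\cos mb)}{\pi m^2}.
\]
The series converges absolutely and the function vanishes at zero. Therefore
\begin{align}\label{eq:cos}
(|\theta|-b)_+=\frac2\pi\sum_{m\ge1}\frac{\cos mb-(-1)^m}{m^2}(1-\cos m\theta),\qquad|\theta|\le\pi .
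\end{align}
Set $\theta=\omega t_0$ and $b=Bt_0$, divide by $t_0$, and take expectations to obtain Eq.~\eqref{eq:tail}.\qed

\subsection{Proof of Lemma~\ref{lem:test}}

Write $R=R(B)$. We use the bounds
\begin{align}\label{eq:blocks}
|\alpha_m|\le\frac4{\pi t_0m^2},\qquad2^k|\alpha_m|\le\frac4{3t_k}\quad(m\in I_k),\qquad\sum_k\gamma_k\le\frac2{1-2^{-1/2}}<7 .
\end{align}

\emph{Time.} A shot in block $k$ lasts less than $2t_k$. The total is thus at most
\[
\sum_{k<k_*}2(S_k+t_k)\le2C_0\ell\Bigl(\frac{k_*}\eta+\frac{7B}{\eta^2}\Bigr)+2t_{k_*}.
\]
Here $t_{k_*}<96/\eta$ and $k_*=O(\log(e\Lambda/\epsilon))=O(B/\epsilon)$. This gives $O(\ell B/\epsilon^2)$.

\emph{Bias.} The mean of $\wh R$ is the series~\eqref{eq:tail} restricted to $m<2^{k_*}$. Since $0\le g\le1$,
\[
|\E\wh R-R|\le\sum_{k\ge k_*}\frac4{3t_k}=\frac8{3t_{k_*}}\le\frac\eta{16}.
\]

\emph{Variance.} A record in block $k$ satisfies $|\xi|\le2/(N_kt_k)\le2/S_k\le2\eta/(C_0\ell)$. The records are independent and $Y\ge0$, so
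\begin{align}\label{eq:var}
\operatorname{Var}\wh R\le\sum_{k<k_*}\frac2{S_k}\sum_{m\in I_k}|\alpha_m|\,g(mt_0).
\end{align}
Split $g=g_{\rm lo}+g_{\rm hi}$ according to whether $|\omega|\le2B$ or $|\omega|>2B$.

The low part satisfies $g_{\rm lo}(t)\le\min\{2,2B^2t^2\}$. By Eq.~\eqref{eq:blocks},
\[
\sum_{m\in I_k}|\alpha_m|\,g_{\rm lo}(mt_0)\le\frac4{3t_k}\cdot8\min\{1,B^2t_k^2\}\le11B\gamma_k^2 .
\]
Using $S_k\ge C_0\ell B\gamma_k/\eta^2$, it contributes at most $154\eta^2/(C_0\ell)$ to Eq.~\eqref{eq:var}.

For the high part, recall that $\sum_m(1-\cos m\theta)/m^2=\pi|\theta|/2-\theta^2/4$ for $|\theta|\le\pi$. Hence
\[
\sum_{m\ge1}|\alpha_m|\,g_{\rm hi}(mt_0)\le2\,\E\bigl[|\omega|\,\one[|\omega|>2B]\bigr]\le4R .
\]
Using $S_k\ge C_0\ell/\eta$, it contributes at most $8\eta R/(C_0\ell)$. Altogether, $\operatorname{Var}\wh R\le154(\eta+R)^2/(C_0\ell)$.

\emph{Decision.} The centered records are bounded by $4\eta/(C_0\ell)$. Bernstein's inequality gives
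\[
\Pr\Bigl[|\wh R-\E\wh R|>\frac{\eta+R}{16}\Bigr]\le2\exp\Bigl(-\frac{C_0\ell}{256\,(308+1/6)}\Bigr)\le2e^{-\ell}.
\]
Outside this event, $|\wh R-R|\le\eta/8+R/16$. Then $R\le\eta/2$ implies $\wh R\le21\eta/32<3\eta/4$, and $R>\eta$ implies $\wh R>13\eta/16>3\eta/4$.\qed

\section{Upper Bounds}\label{app:upper}

\subsection{Proof of Theorem~\ref{thm:main}}

Since $\epsilon\le\epsilon\log(e\Lambda/\epsilon)\le\Lambda$, the initial bandwidth exists and is less than $2\epsilon\log(e\Lambda/\epsilon)$. Let $B$ be the final bandwidth. The $j$th test is run at a bandwidth of at least $2^{j-1}\epsilon$, so every test has $\ell=O(\log(B/(\epsilon\delta)))$. The bandwidths form a geometric sequence. By Lemmas~\ref{lem:fixed} and~\ref{lem:test}, every run therefore satisfies
\begin{align}\label{eq:pathwise}
T_{\rm tot}=O\Bigl(\frac B{\epsilon^2}\log\frac B{\epsilon\delta}\Bigr),\qquad B\le\Lambda .
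\end{align}
As $B=\Lambda2^{-i}$, the time $t_B$ is a multiple of $t_0$. So there are at most $T_{\rm tot}/t_0$ shots, and the classical running time is polynomial.

The probability that some test errs is at most $\sum_j\delta/(4j^2)<\delta/2$. Suppose that none does. Then $B=\Lambda$ or $R(B)\le\epsilon/8$. In both cases $\tau(|H|-B)_+\le\epsilon/8$, by Eq.~\eqref{eq:sandwich} in the second. So $(\beta^0,B)$ is valid, and the last step succeeds except with probability $\delta/2$.

If $B$ is not the initial bandwidth, then $B/2$ was rejected and $R(B/2)>\epsilon/16$. Eq.~\eqref{eq:sandwich} gives $\tau(|H|-B/4)_+>\epsilon/32$, that is, $B<4\Gamma_{\epsilon/32}(H)$. In either case $B\le4B_*$, and Eq.~\eqref{eq:pathwise} completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:examples}}

(a) For $y\ge0$ and $B>0$ we have $(y-B)_+\le y^q/B^{q-1}$. Apply this to $|H|$ and solve $\|H\|_q^q/B^{q-1}=\eta$.

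(b) We use the following result, from Ref.~\cite{MO} for qubits and Ref.~\cite{CL} for fermions.
\begin{fact}[Hypercontractivity]
Let $q\ge2$. The map that multiplies each Pauli string of weight $j$ by $(q-1)^{-j/2}$ is a contraction from $\|\cdot\|_2$ to $\|\cdot\|_q$. The same holds for Majorana monomials of degree $j$.
\end{fact}
\noindent It gives $\|H\|_q\le(q-1)^{k/2}v$. Take $q=L+1$ with $L=\log(ev/\eta)\ge1$. Part (a) yields $\Gamma_\eta\le vL^{k/2}L^{k/(2L)}(v/\eta)^{1/L}\le ev(2L)^{k/2}$, because $L^{1/L}\le2$.

(c) Let $G_i$ be the sum of the terms whose last nonidentity letter is on qubit $i$. It is obtained from the sum of all terms acting on qubit $i$ by a normalized partial trace over the later qubits. So $\|G_i\|\le J$, and convexity gives $e^{sG_i}\preceq\cosh(sJ)I+J^{-1}\sinh(sJ)G_i$. The operator $H_{i-1}=G_1+\dots+G_{i-1}$ acts trivially on qubit $i$, so $\tau(e^{sH_{i-1}}G_i)=0$. By the Golden--Thompson inequality,
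\[
\tau(e^{sH_i})\le\tau(e^{sH_{i-1}}e^{sG_i})\le\cosh(sJ)\,\tau(e^{sH_{i-1}}).
\]
Hence $\tau(e^{sH})\le e^{s^2v^2/2}$ for all real $s$. For $s>0$ we have $(|y|-B)_+\le s^{-1}e^{-sB}\cosh(sy)$. Taking $s=B/v^2$ with $B\ge v$ gives
\begin{align}\label{eq:subg}
\tau(|H|-B)_+\le v\,e^{-B^2/(2v^2)},
\end{align}
which proves the claim.

(d) Add the terms one at a time. Golden--Thompson and $\E e^{\pm s\lambda_uP_u}=\cosh(s\lambda_u)I$ give $\E\,\tau(e^{sH})\le e^{s^2v^2/2}$. So Eq.~\eqref{eq:subg} holds in expectation, and Markov's inequality finishes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:long}}

\begin{fact}[Tur\'an--Nazarov inequality~\cite{Naz}]
Let $f(\theta)=\sum_{j=1}^Nz_je^{\mathrm im_j\theta}$ with distinct integers $m_j$, and let $S\subseteq[0,2\pi]$ have measure $|S|>0$. Then $\sum_j|z_j|\le(C/|S|)^{N-1}\sup_S|f|$.
\end{fact}

Take $B=\Lambda$ and $k=\lceil t_*/t_B\rceil=O(1+\Lambda t_*)$. Let $\chi(\theta)=((-\cos\theta)_+)^4$. This function is even, three times continuously differentiable, and zero on $[-\pi/2,\pi/2]$. Define the $k\times k$ matrix
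\[
G_{mm'}=\frac1\pi\int_0^{2\pi}\chi(\theta)\sin m\theta\,\sin m'\theta\,d\theta .
\]
For $y\in\mathbb R^k$ let $f_y=\sum_{m\le k}y_m\sin m\theta$. On $I=[2\pi/3,4\pi/3]$ we have $\chi\ge1/16$, so $y^\top Gy\ge(16\pi)^{-1}\int_If_y^2$. On at least half of $I$, the value $f_y^2$ is at most twice its average over $I$. Applying the Fact to that subset gives $y^\top Gy\ge e^{-O(k)}\|y\|_2^2$.

Solve $Gy=(\beta_1^0,\dots,\beta_k^0)^\top$, so that $\|y\|_2\le e^{O(k)}$, and set $w=w_0-\chi f_y$. This function is odd and $2\pi$-periodic, and it equals $\theta$ on $[-\pi/4,\pi/4]$. Its sine coefficients $\beta_m$ vanish for $m\le k$. The third derivative of $\chi f_y$ is bounded by $e^{O(k)}$, so three integrations by parts give $|\beta_m|\le e^{O(k)}m^{-3}$.

Thus $\beta$ is a rule with $K=e^{O(k)}$ and $r(\omega)=\omega$ for $|\omega|\le2\Lambda$. The pair $(\beta,\Lambda)$ is valid for every $\|H\|\le\Lambda$, and all nonzero probe times exceed $kt_B\ge t_*$. Lemma~\ref{lem:fixed} gives the result.\qed

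\section{Lower Bounds}\label{app:lower}

By fixing the random seed and enlarging the ancilla, we may assume that a protocol is deterministic and prepares pure states. Fixing the seed preserves the average error in a test between two mixtures, which is all we use. Padding with shots of duration zero, we may assume that there are exactly $N$ shots. No bound below depends on $N$. Let $h_k$ be the first $k$ outcomes. The time $t_k$ of shot $k$ is a function of $h_{k-1}$.

\subsection{Resampling the hidden bases}

Let $\pi$ be the Haar measure on $\mathrm U(d)^2$. We use the logarithmic Sobolev inequality of Ref.~\cite{MM}, in the form given by Herbst's argument.

\begin{fact}\label{fact:haar}
If $f:\mathrm U(d)^2\to\mathbb R$ is $L$-Lipschitz for the $\ell_2$-sum of the unnormalized Hilbert--Schmidt metrics, then $\log\E_\pi e^{s(f-\E_\pi f)}\le Cs^2L^2/d$ for all real $s$.
\end{fact}

\begin{lemma}\label{lem:resample}
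Let $\|A\|\le\Lambda$, and run a control-free protocol with budget $T$ on $H_V$. Let $\mathsf P$ be the law of $h_N$ when $V\sim\pi$ is drawn once. Let $\mathsf Q$ be its law when $V$ is drawn afresh for each shot. Then $\TV(\mathsf P,\mathsf Q)\le C\sqrt{n(\Lambda T)^3/d}$.
\end{lemma}

\begin{proof}
Expectations without a subscript are under $\mathsf P$. Let $\pi_k$ be the posterior of $V$ given $h_k$, and let $\mathcal I_k$ be the relative entropy of $\pi_k$ with respect to $\pi$.

\emph{Step 1: the transcript says little about $V$.} Fix $h_{k-1}$, and let $|\psi\rangle$ be the next input. Let $\bar\rho$ be the evolved state averaged over $\pi_{k-1}$. It is supported on the space $\{(X\otimes I)|\psi\rangle\}$, where $X$ ranges over system operators. This space has dimension at most $4^n$. Since $\|U_t-I\|\le\Lambda t$, the number $p=1-\langle\psi|\bar\rho|\psi\rangle$ is at most $\min\{1,\Lambda^2t_k^2\}$. Pinching with $|\psi\rangle\langle\psi|$ cannot decrease the entropy, so
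\[
S(\bar\rho)\le-p\log p-(1-p)\log(1-p)+p\log4^n\le(2+2n)\sqrt p\le4n\Lambda t_k .
\]
By Holevo's bound, the next outcome carries at most $S(\bar\rho)$ nats about $V$. The chain rule gives
\begin{align}\label{eq:info}
\E\,\mathcal I_N=I(V;h_N)\le4n\Lambda T .
\end{align}

\emph{Step 2: such a posterior predicts almost like the prior.} Given $h_{k-1}$, let $f(V)$ be the probability that the next outcome lies in a fixed set. Then
\[
|f(V)-f(V')|\le t_k\|H_V-H_{V'}\|\le2\Lambda t_k\max_j\|V_j-V_j'\|,
\]
so $f$ is $2\Lambda t_k$-Lipschitz. For $s>0$, the variational formula for relative entropy and Fact~\ref{fact:haar} give
\[
s\,(\E_{\pi_{k-1}}f-\E_\pi f)\le\mathcal I_{k-1}+Cs^2\Lambda^2t_k^2/d .
\]
The two expectations are the conditional probabilities of the set under $\mathsf P$ and $\mathsf Q$. Optimizing over $s$ and the set, the two conditional laws are within total variation $C\Lambda t_k\sqrt{\mathcal I_{k-1}/d}$.

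\emph{Step 3: summation.} Couple the two processes until they first differ, and apply Cauchy--Schwarz:
\[
\TV(\mathsf P,\mathsf Q)\le\frac{C\Lambda}{\sqrt d}\,\E\sum_kt_k\sqrt{\mathcal I_{k-1}}\le\frac{C\Lambda}{\sqrt d}\Bigl(T\;\E\sum_kt_k\mathcal I_{k-1}\Bigr)^{1/2}.
\]
The posteriors form a martingale and relative entropy is convex, so $\mathcal I_{k-1}\le\E[\mathcal I_N\mid h_{k-1}]$. As $t_k$ is determined by $h_{k-1}$, we obtain $\E\sum_kt_k\mathcal I_{k-1}\le T\,\E\,\mathcal I_N$. Eq.~\eqref{eq:info} completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sector}}

Let $\Pi_j=|j\rangle\langle j|\otimes I$ and $\phi=\phi(t)$. We first compute the evolution under $H_V$ averaged over $V$. By independence of $V_0$ and $V_1$, the block $\Pi_0\rho\Pi_1$ is multiplied by $\phi^2$. By the standard Haar twirling formula, each diagonal block is mapped as
\[
X\mapsto\varphi X+(1-\varphi)\Tr(X)\,I/d,\qquad\varphi=\frac{d^2|\phi|^2-1}{d^2-1}.
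\]
Replacing $\varphi$ by $|\phi|^2$ gives the channel
\[
\mathcal N_+(\rho)=L\rho L^\dagger+(1-|\phi|^2)\,\mathcal D(\rho),\qquad L=\phi\Pi_0+\bar\phi\Pi_1,\qquad\mathcal D(\rho)=\sum_j\Tr(\Pi_j\rho)\,\Pi_j/d .
\]
The replacement changes the map by $(1-|\phi|^2)/(d^2-1)$ times a difference of two channels. Also $1-|\phi|^2\le\min\{1,\Lambda^2t^2\}\le\Lambda t$. So it changes the transcript law by at most $\Lambda T/(d^2-1)$ in total variation. For $-H_V$, the same steps give a channel $\mathcal N_-$ with $L^\dagger$ in place of $L$.

Let $\mathsf Q_\pm$ be the transcript laws under $\mathcal N_\pm$. By Lemma~\ref{lem:resample} and the hypothesis on $d$, each is within $\delta/4$ of the true law under $\pm H_V$ with $V\sim\pi$. The sign of the estimated $Z_1$ coefficient identifies the hypothesis whenever the protocol succeeds. It therefore distinguishes $\mathsf Q_+$ from $\mathsf Q_-$ with average error at most $\delta'=5\delta/4\le5/12$. The affinity $\mathcal A=\sum_h\sqrt{\mathsf Q_+(h)\mathsf Q_-(h)}$ consequently obeys
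\begin{align}\label{eq:aff}
\mathcal A^2\le1-\TV(\mathsf Q_+,\mathsf Q_-)^2\le4\delta'(1-\delta')\le\min\{35/36,\,5\delta\}.
\end{align}

Now consider one shot with input $|\psi\rangle$ and POVM $\{M_y\}$. The term $\mathcal D$ contributes the same amount to each outcome probability under both channels. By Cauchy--Schwarz, the two outcome laws have affinity at least
\[
\sum_y|\langle\psi|LM_yL|\psi\rangle|+1-|\phi|^2\ \ge\ \Re\langle\psi|L^2|\psi\rangle+1-|\phi|^2\ =\ 1-2(\Im\phi)^2\ \ge\ e^{-4\gamma t}.
\]
Here we used $\Re\langle\psi|L^2|\psi\rangle=\Re\phi^2$, and $1-y\ge e^{-2y}$ on $[0,1/2]$. Backward induction over the shots shows that, with remaining budget $T'$, the laws of the remaining outcomes have affinity at least $e^{-4\gamma T'}$. Hence $\mathcal A\ge e^{-4\gamma T}$. Eq.~\eqref{eq:aff} then gives $8\gamma T\ge\max\{\log\frac{36}{35},\log\frac1{5\delta}\}\ge c\log\frac1\delta$.\qed

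\subsection{Proof of Theorem~\ref{thm:lower}}

Let $B=\Gamma_{2\epsilon}(H_0)$ and $\Lambda=\|H_0\|$. We may assume $T\le B\epsilon^{-2}\log(1/\delta)$. Then $\Lambda T\le\Lambda^2/(\epsilon^2\delta)$, and the hypothesis on $n$ implies the dimension condition of Lemma~\ref{lem:sector}.

Since $B>0$, continuity gives $\tau(|H_0|-B)_+=2\epsilon$. Hence $\mu\coloneqq\tau(|H_0|\,\one[|H_0|>B])$ lies in $[2\epsilon,\Lambda]$. Choose $\theta=2^{-j}\le1$ with $2\epsilon\le\theta\mu<4\epsilon$.

To build $A$, take $2^{n-1-n_0}$ copies of each eigenvalue $E$ of $|H_0|$. If $E\le B$, give half of the copies a plus sign and half a minus sign. If $E>B$, give a fraction $(1+\theta)/2$ a plus sign and the rest a minus sign. The counts are integers, because $2^{j+1}\le\Lambda/\epsilon\le2^{n-1-n_0}$. All the Hamiltonians $\pm H_V$ belong to the stated class, and
\[
\tau(A)=\theta\mu\ge2\epsilon,\qquad\Im\phi(t)=-\theta\,\tau\bigl(\sin(|H_0|t)\,\one[|H_0|>B]\bigr).
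\]
For $E>B$ we have $|\sin Et|\le\min\{1,\sqrt{Et}\}\le E\min\{1/B,\sqrt{t/B}\}$. Therefore
\[
(\Im\phi(t))^2\le16\epsilon^2\min\{1/B^2,\,t/B\}\le\min\{1/4,\,16\epsilon^2t/B\}.
\]
Apply Lemma~\ref{lem:sector} with $\gamma=16\epsilon^2/B$.\qed

\subsection{Proof of Corollary~\ref{cor:schatten}}

We read $1/q$ and $1/(q-1)$ as zero when $q=\infty$. Note that $\Lambda_q\le B_q\le\Lambda_q^2/\epsilon$. Proposition~\ref{prop:examples}(a) gives $\Gamma_{\epsilon/8}(H)\le8B_q$. The upper bound is Lemma~\ref{lem:fixed} with $\beta^0$ and $B=8B_q$.

For the lower bound, choose $p=2^{-n_0}$ with $4\epsilon\le\Lambda_qp^{1-1/q}<8\epsilon$, so that $n_0=O(\log(\Lambda_q/\epsilon))$. Let $H_0$ be $b=\Lambda_qp^{-1/q}$ times a rank-one projector on $n_0$ qubits. Then $\|H_0\|_q=\Lambda_q$ and $4\epsilon\le pb<8\epsilon$. The identity $b=\Lambda_q(\Lambda_q/(pb))^{1/(q-1)}$ gives $B_q/8\le b\le B_q$. Finally, $\Gamma_{2\epsilon}(H_0)=b-2\epsilon/p\ge b/2\ge8\epsilon$, so Theorem~\ref{thm:lower} applies.\qed

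\subsection{Proof of Theorem~\ref{thm:longlower}}

We may assume $T\le e^{\Lambda t_*/3}\Lambda\epsilon^{-2}\log(1/\delta)$. Set $k=\lfloor\Lambda t_*/(2e)\rfloor\ge1$ and $\theta=4\epsilon/\Lambda\le1/4$. With probability $\theta$, let $X$ be a sum of $k$ independent uniform variables on $[0,\Lambda/k]$, and otherwise let $X=0$. Then $0\le X\le\Lambda$ and $\E X=2\epsilon$. For $t\ge t_*$,
\[
|\Im\E e^{-\mathrm iXt}|\le\theta\Bigl(\frac{2k}{\Lambda t}\Bigr)^k\le\theta e^{-k}.
\]

Divide $[0,1]$ into $d$ equal cells. Let the eigenvalues of $A$ be the averages of the quantile function of $X$ over these cells. Then $\|A\|\le\Lambda$ and $\tau(A)=2\epsilon$. The oscillations of the quantile function over the cells sum to at most $\Lambda$, so $|\phi(t)-\E e^{-\mathrm iXt}|\le\Lambda t/d$.

The hypothesis on $n$ ensures both $d\ge\Lambda Te^k/\theta$ and the dimension condition of Lemma~\ref{lem:sector}. Thus $|\Im\phi(t)|\le2\theta e^{-k}\le1/2$ on $[t_*,T]$, and $\Im\phi(0)=0$. Lemma~\ref{lem:sector} applies with $\gamma=4\theta^2e^{-2k}/t_*$ and gives
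\[
T\ge c\,\frac{\Lambda^2t_*}{\epsilon^2}\,e^{2k}\log\frac1\delta .
\]
Since $\Lambda t_*\ge6$ and $2k\ge\Lambda t_*/3-2$, the theorem follows.\qed

\end{document}
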